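\documentclass{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{lemma}[theorem]{Lemma}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\hfill$\Box$\bigskip}
\newcommand{\ex}{\mathrm{ex}}

\begin{document}

\title{Maxima of the number of triangles: forbidden suspensions of trees}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\ex(n,K_3,F)$ be the largest number of triangles in a graph of order $n$ with no copy of $F$. Let $\widehat T=K_1\vee T$ be the suspension of a tree $T$. We prove the following theorem.\medskip

Let $\varepsilon>0$, let $k\ge k_0(\varepsilon)$, and let $T$ be a tree whose color classes have sizes $k+1$ and $b$, where $k+1\le b\le(3/2-\varepsilon)k$. Then $\ex(n,K_3,\widehat T)=kn^2/8+O(n)$.\medskip

Thus the formula conjectured for paths by Mubayi and Mukherjee, and recently established for them, holds for almost all trees. It can fail when one color class is twice as large as the other.
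\end{abstract}

\section{Introduction}

All graphs are finite and simple. We write $\nu(G)$, $e(G)$ and $t(G)$ for the numbers of vertices, edges and triangles of $G$. The neighborhood and the degree of a vertex $u$ are $N_G(u)$ and $d_G(u)$, and $G[X]$ is the subgraph induced by $X$. The path of order $l$ is $P_l$, and the join $\widehat F=K_1\vee F$ is the \emph{suspension} of $F$. So $G$ has no $\widehat F$ exactly when no neighborhood in $G$ contains $F$. Finally, $\ex(n,K_3,F)$ is the maximum of $t(G)$ over the graphs of order $n$ with no $F$.

Mubayi and Mukherjee \cite{MM} took up the problem of estimating $\ex(n,K_3,\widehat F)$ for bipartite $F$. For paths they made the following conjecture and verified it for $l\le6$.

\begin{conjecture}\label{con}
For every fixed $l\ge4$,
\[
\ex(n,K_3,\widehat{P_l})=\left\lfloor\frac{l-2}{2}\right\rfloor\frac{n^2}{8}+o(n^2).
\]
\end{conjecture}

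Exact results for $l=4$ and $l=5$ appear in \cite{Ge,Mu,HHM}. Longer paths are the subject of two recent preprints \cite{HH,Pk}, and the strongest result known to us is this.

\begin{theorem}\label{paths}
\cite{Pk} Conjecture \ref{con} is true. Moreover, for each $l\ge4$ the exact value of $\ex(n,K_3,\widehat{P_l})$ is known for all sufficiently large $n$.
\end{theorem}

The next question is what happens for other trees. The number of \emph{edges} in a graph with no $\widehat T$ was studied in \cite{ZWZZ} for trees whose color classes differ in size by at most one, but we know of no corresponding result for triangles. Our main result answers the question for every large tree that is not too unbalanced, whatever its shape.

\begin{theorem}\label{main}
For every $\varepsilon>0$ there is $k_0$ with the following property. If $k\ge k_0$ and $T$ is a tree with color classes $A$ and $B$, where $k+1=|A|\le|B|\le(3/2-\varepsilon)k$, then
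\[
\ex(n,K_3,\widehat T)=\frac{kn^2}{8}+O(n).
\]
\end{theorem}

The implied constant depends on $T$. For $T=P_l$ we have $k=\lfloor(l-2)/2\rfloor$, as in Conjecture \ref{con}. Among the $l^{l-2}$ labeled trees of order $l$, at most $\binom la a^{b-1}b^{a-1}\le l^l(a/b)^{b-a}$ have classes of sizes $a\le b$. Hence Theorem \ref{main} covers all but an exponentially small proportion of them.

The constant $3/2$ cannot be raised beyond $2$. To see this, let $k=2s-1$. Form $T$ from an edge $xy$ by attaching $k+1$ leaves to $x$ and $k$ paths of length two to $y$. Then $|A|=k+1$ and $|B|=2|A|$. Let $G$ be the join of two graphs of order $n/2$, each a disjoint union of copies of $K_{s,s}$, so that $t(G)=(k+1)n^2/8$. A neighborhood in $G$ consists of an independent $s$-set $W$ joined to disjoint copies of $K_{s,s}$. In a copy of $T$ there, degrees force $x\in W$. So $y\notin W$, and $y$ uses all of its $2s$ neighbors. Its $s$ neighbors outside $W$ then need $s$ further vertices, and only $s-1$ are available. Thus $G$ has no $\widehat T$.

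Without assumptions on size or balance we obtain the following.

\begin{theorem}\label{all}
Let $T$ be a tree with color classes $A$ and $B$, where $2\le k+1=|A|\le|B|$. Then
\[
\frac{kn^2}{8}-O(1)\le\ex(n,K_3,\widehat T)\le\frac{kn^2}{4}+O(n).
\]
Up to $O(n)$, the lower bound is attained if $A$ contains at least $k/2$ leaves, and the upper bound is attained if all vertices of $A$ have degree greater than $2k$.
\end{theorem}

We do not determine the linear term, nor whether Theorem \ref{main} holds for small $k$ or for ratios between $3/2$ and $2$.

The guiding idea comes from Yuan's work \cite{Yu} on the $Q$-index of graphs with no $C_{2k+1}$. There a global quantity is bounded through a neighborhood. Those parts of the neighborhood that are well attached to additional vertices are shown to be sparse, since otherwise a path could be extended through these vertices. The remaining structure is found by passing to a subgraph of large minimum degree. We use both devices with a tree in place of a path. The lower bound construction and the use of the removal lemma are due to Mubayi and Mukherjee \cite{MM}, and stability was applied to this problem in \cite{HHM}. The deletion procedure in Lemma \ref{clean} is in the spirit of the delta-system method \cite{Fu83}.

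\section{Some auxiliary results}

We need three known facts.

\begin{lemma}\label{removal}
\cite{RS} A graph of order $n$ with $o(n^3)$ triangles can be made triangle-free by deleting $o(n^2)$ edges.
\end{lemma}

\begin{lemma}\label{cut}
(Mantel; F\"uredi \cite{Fu15}) A triangle-free graph $J$ of order $n$ has at most $n^2/4$ edges, and has a cut with at least $2e(J)-n^2/4$ edges.
\end{lemma}

The third follows by repeatedly deleting a vertex of small degree, and by embedding a tree greedily.

\begin{lemma}\label{peel}
A graph $X$ with $e(X)>d\,\nu(X)$ has a subgraph of minimum degree greater than $d$. In particular, if $X$ does not contain the tree $T$, then $e(X)\le\nu(T)\nu(X)$.
\end{lemma}

From now on $T$ is a tree of order $\nu$ with color classes $A$ and $B$, where $2\le k+1=|A|\le|B|$. Let $\lambda$ be the number of leaves in $A$.

A \emph{pair} $(J,H)$ consists of two edge-disjoint graphs on the same $n$ vertices, with $J$ triangle-free. For a vertex $u$ and for $v\in N_J(u)$, set
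\[
X_u=H[N_J(u)],\qquad h(u,v)=|N_H(u)\cap N_J(v)|.
\]
We call the vertices of $N_H(u)$ the \emph{hubs} of $u$, so $h(u,v)$ counts the hubs of $u$ joined to $v$ in $J$. The definitions give
\begin{equation}\label{sym}
d_{X_u}(v)=h(v,u).
\end{equation}
For $uv\in E(J)$ put $\sigma(uv)=h(u,v)+h(v,u)$, and let $\sigma(J,H)=\sum_{uv\in E(J)}\sigma(uv)$. There are exactly $\sigma(J,H)/2$ triangles with one edge in $H$ and two in $J$, and $uv$ lies in $\sigma(uv)$ of them.

Let $S$ be a nonempty independent set of $T$. A \emph{port} is a vertex of $T-S$ with a neighbor in $S$. A set $P\subseteq N_J(u)$ is \emph{$S$-closed at $u$} if the following two conditions hold.

(a) $h(u,v)\ge|S|$ for every $v\in P$.

(b) For every component $D$ of $T-S$, every port $x$ of $D$ and every $v\in P$, some embedding of $D$ in $X_u$ maps $x$ to $v$ and maps all ports of $D$ into $P$.

A union of $S$-closed sets at $u$ is $S$-closed, and deleting edges of $J$ creates no new $S$-closed set. We call a pair \emph{reduced} if there is no nonempty $S$-closed set for any $S$ and any $u$.

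\begin{lemma}\label{point}
In a reduced pair, every edge $uv$ of $J$ satisfies
\[
h(u,v)+\min\{h(v,u),\lambda\}\le k.
\]
In particular $h(u,v)\le k$, and every $X_u$ has maximum degree at most $k$.
\end{lemma}

\begin{proof}
Let $j=\min\{h(v,u),\lambda\}$, and obtain $S$ from $A$ by removing $j$ leaves. Since $T$ is not a star, $S\ne\emptyset$. Each component of $T-S$ is a star with at most $j$ edges whose only port is its center. By (\ref{sym}), the set $\{v\}$ satisfies (b) at $u$. Hence it violates (a), that is, $h(u,v)<k+1-j$.
\end{proof}

\begin{lemma}\label{clean}
There is a constant $C_T$ with the following property. Let $G$ have no $\widehat T$, and let $H$ be a spanning subgraph of $G$ such that $G-E(H)$ is triangle-free. Then there is a reduced pair $(J,H)$ with $J\subseteq G-E(H)$ and
\[
t(G)\le\tfrac12\sigma(J,H)+C_T\,e(H).
\]
\end{lemma}

\begin{proof}
Set $K=\nu^{\nu+1}$ and start with $J=G-E(H)$. While the pair is not reduced, choose $u$ and $S$ such that the largest $S$-closed set $P$ at $u$ is nonempty, taking $S=A$ whenever this is possible for some $u$. Note that $\{v\}$ is $A$-closed at $u$ if $h(u,v)>k$. So if $S\ne A$, all values of $h$ are at most $k$, and $X_u$ has maximum degree at most $k$ by (\ref{sym}).

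We claim that some hub $w$ of $u$ satisfies $1\le|N_J(w)\cap P|\le K$. Suppose not. Root $T$ at a vertex of $S$, and map the root to a hub with a $J$-neighbor in $P$. We embed the rest of $T$ from the root downwards.

Suppose that $x\in S$ has been mapped to such a hub $w$, and let $y$ be a child of $x$, lying in the component $D$ of $T-S$. If $S=A$, then $D$ is the single vertex $y$, and we map it to an unused vertex of $N_J(w)\cap P$. If $S\ne A$, at most $\nu(k+1)^\nu\le K$ vertices of $X_u$ are within distance $\nu$ of a used vertex of $X_u$. We choose $v\in N_J(w)\cap P$ that is not among them, and embed $D$ by (b) with $y$ mapped to $v$. This copy avoids all used vertices. In both cases the ports of $D$ lie in $P$, so by (a) their children in $S$ can be mapped to unused hubs joined to them in $J$. Continuing in this way we find $T$ in $G[N_G(u)]$, a contradiction.

Take $w$ as in the claim, and delete from $J$ the edges joining $u$ to $N_J(w)\cap P$. Every later $S$-closed set at $u$ is contained in $P$, so the triple $(u,S,w)$ never occurs again. Hence the procedure stops after deleting at most $2^{\nu+1}K\,e(H)$ edges.

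Let $H'$ consist of $H$ and the deleted edges. Every triangle of $G$ has an edge in $H$. If its other two edges are not both in the final graph $J$, it has two edges in $H'$. It then corresponds to an edge of $G[N_{H'}(u)]$ for some $u$. By Lemma \ref{peel}, there are at most $2\nu\,e(H')$ such triangles.
\end{proof}

\begin{lemma}\label{transfer}
Let $q\ge1$. If all reduced pairs satisfy
\begin{equation}\label{goal}
\sigma(J,H)\le(q-1)\frac{n^2}{4}+e(J),
\end{equation}
then $\ex(n,K_3,\widehat T)\le qn^2/8+O(n)$.
\end{lemma}

\begin{proof}
Here $T$ is fixed and $n\to\infty$. Let $G$ have no $\widehat T$, and assume that $t(G)\ge qn^2/8$. Whenever $G-E(H)$ is triangle-free, Lemma \ref{clean} gives
\begin{equation}\label{tG}
t(G)\le(q-1)\frac{n^2}{8}+\frac{e(G)-e(H)}{2}+C_T\,e(H).
\end{equation}
Lemma \ref{peel} shows that $t(G)=O(n^2)$, so by Lemma \ref{removal} we may take $e(H)=o(n^2)$. Then $e(G)-e(H)\ge n^2/4-o(n^2)$, and by Lemma \ref{cut} a maximum cut of $G$ has $n^2/4-o(n^2)$ edges. Its parts have order $n/2+o(n)$, and the number $m$ of nonadjacent pairs across it is $o(n^2)$.

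Now let $H$ consist instead of the edges inside the two parts. A vertex $x$ has at least $d_H(x)$ neighbors across the cut, so
\[
d_H(x)^2-m\le e(G[N_G(x)])\le\nu n.
\]
Thus $d_H(x)=o(n)$. Let $Z$ be the set of vertices with at least $n/(10\nu)$ non-neighbors across the cut. Then $|Z|\le20\nu m/n$. A vertex outside $Z$ has at most $k$ $H$-neighbors outside $Z$, since otherwise its neighborhood contains $K_{k+1,\nu}\supseteq T$. Hence $e(H)\le kn+o(m)$. Also $e(G)-e(H)\le n^2/4-m$, so (\ref{tG}) yields $t(G)\le qn^2/8+C_Tkn$ for large $n$.
\end{proof}

For the rest of this section $(J,H)$ is a reduced pair, $u$ is one of its vertices, and
\begin{equation}\label{standing}
0<\varepsilon<1/2,\qquad|B|\le(3/2-\varepsilon)k,\qquad\lambda<k/2.
\end{equation}
We assume that $k$ is large in terms of $\varepsilon$; in particular $\nu\le3k$. Set
\[
C=1000/\varepsilon,\qquad L=\lceil24/\varepsilon\rceil,\qquad c=\varepsilon/(10L).
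\]

\begin{lemma}\label{dense}
Let $0<\gamma\le\varepsilon/200$, and let $k$ be large in terms of $\varepsilon$ and $\gamma$. Let $X$ be an induced subgraph of $X_u$, and let $P$ be the set of its vertices $v$ with
\[
h(u,v)\ge(1/2-\gamma)k\qquad\text{and}\qquad d_X(v)+h(u,v)\ge(1-\varepsilon/8)k.
\]
Then $\sum_{v\in P}d_X(v)\le C\gamma k\,\nu(X)$.
\end{lemma}

\begin{proof}
Root $T$ anywhere, and repeatedly cut off the subtree at a lowest vertex whose subtree has more than $\gamma k$ vertices. The vertices at which we cut form a nonempty set $S_0$ of size $s\le3/\gamma$, and every component of $T-S_0$ has order at most $\gamma k$. Now root $T$ at a vertex of $S_0$.

For $Y\in\{A,B\}$, let $M_Y$ be the set of vertices of $Y\setminus S_0$ with a neighbor in $S_0$, and let $I_Y$ be the set of non-leaves in $M_Y$. Each vertex of $I_A$ has a child in $B$. If this child is in $M_B$, it is the parent of a vertex of $S_0$. The same holds with $A$ and $B$ exchanged, so
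\begin{equation}\label{two}
|I_A|+|M_B|\le|B|+s,\qquad|I_B|+|M_A|\le|A|+s.
\end{equation}
We claim that some $Y\in\{A,B\}$ satisfies
\begin{equation}\label{Y}
|I_Y|\le k/2+s+1,\qquad|M_Y|\le(1-\varepsilon/2)k+s.
\end{equation}
Indeed, if $A$ does not, then $|M_A|>k/2$. Also $|I_A|>(1-\varepsilon)k/2$, because $\lambda<k/2$. So $B$ satisfies (\ref{Y}), by (\ref{two}) and (\ref{standing}). Fix such a class $Y$, and write $M=M_Y$ and $I=I_Y$.

Suppose that the lemma fails. Split $P$ into at most $6/\varepsilon$ sets, on each of which $h(u,v)$ varies by at most $\varepsilon k/8$. One of them, say $P_1$, has degree sum greater than $164\gamma k\,\nu(X)$. Let $p$ be the least value of $h(u,v)$ on $P_1$. Then
\begin{equation}\label{p}
p\ge(1/2-\gamma)k,\qquad d_X(v)\ge(1-\varepsilon/4)k-p\quad\text{for all }v\in P_1.
\end{equation}
More than $82\gamma k\,\nu(X)$ edges meet $P_1$, and each has exactly one end in a uniformly random subset of $P_1$ with probability $1/2$. By Lemma \ref{peel}, $X$ therefore has a bipartite subgraph $X'$ of minimum degree greater than $41\gamma k$, one of whose sides $P'$ lies in $P_1$. We shall find $S$ for which $P'$ is $S$-closed.

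Choose $M'\subseteq M$ of size $\min\{|M|,p-s\}$ as follows. If $|I|\le p-s$, let $M'$ contain $I$. Otherwise $|I|>k/3$. All but at most $s$ vertices of $I$ have their parent in $S_0$, and these lie in distinct components of $T-S_0$. Fewer than $3k/20$ components have order greater than $20$. So at least $2\gamma k$ vertices of $I$ lie in components of order at most $20$. By (\ref{Y}) and (\ref{p}) we have $|I|-(p-s)\le2\gamma k$, so we can obtain $M'$ from $I$ by omitting only such vertices.

Put $S=(S_0\cap Y)\cup M'$. Then $\emptyset\ne S\subseteq Y$ and $|S|\le p$, so $P'$ satisfies (a). All ports lie outside $Y$.

Let $D$ be a component of $T-S$, and let $D'$ be the tree obtained from it by deleting the leaves of $T$ that belong to $M$. If $D$ avoids $S_0$, then $\nu(D')\le\gamma k$. Otherwise $D'$ enters components of $T-S_0$ only through $I\setminus M'$, and so $\nu(D')\le s+40\gamma k\le41\gamma k$. Thus $D'$ embeds greedily in $X'$, with any given port at any given vertex of $P'$, and with all vertices outside $Y$ in $P'$.

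If $D\ne D'$, then $|M\setminus M'|=|M|-p+s$, and (\ref{Y}) gives
\[
\nu(D)\le41\gamma k+(1-\varepsilon/2)k+2s-p\le(1-\varepsilon/4)k-p.
\]
The neighbors of the deleted leaves have been mapped into $P'$. By (\ref{p}), these leaves can be added greedily in $X$. So (b) holds as well, which is impossible in a reduced pair.
\end{proof}

Call a vertex $v$ of $X_u$ \emph{rich} if $h(u,v)\ge(1-c)k$.

\begin{lemma}\label{rich}
(i) Every vertex of $X_u$ has fewer than $L$ rich neighbors in $X_u$.

(ii) Every rich vertex $v$ has at most $k-h(u,v)$ rich neighbors in $X_u$.
\end{lemma}

\begin{proof}
Root $T$ at a vertex $r\in B$.

(i) It suffices to find a nonempty independent set $S$ with $|S|\le(1-c)k$ such that every nontrivial component of $T-S$ is a star with at most $L$ edges whose center is not a port. (In a star with one edge, either end may serve as the center.) Indeed, $L$ rich vertices with a common neighbor would then form an $S$-closed set.

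Let $A_0\subseteq A$ be a maximal set of vertices of degree at most $L$ with pairwise disjoint neighborhoods. If $|A_0|\ge ck+1$, take $S=A\setminus A_0$. Otherwise the union $B_0$ of these neighborhoods has size at most $L(ck+1)$.

Call $x\in A$ exceptional if it has degree greater than $L$ or has a child in $B_0$. There are at most $z=3k/L+L(ck+1)$ exceptional vertices. By maximality, every other vertex of $A$ has its parent in $B_0$. Hence a non-exceptional non-leaf of $A$ has either a leaf child or an exceptional grandchild. Since $\lambda<k/2$, at least $k/2-2z$ vertices of $A$ have a leaf child. Obtain $S$ from $B$ by removing one leaf child of each of them. The removed leaves serve as centers, and
\[
|S|\le(1-\varepsilon)k+2z\le(1-\varepsilon+\varepsilon/4+\varepsilon/5)k+2L\le(1-c)k.
\]

(ii) If $\lambda\ge L$, the statement follows from (i), (\ref{sym}) and Lemma \ref{point}. So let $\lambda<L$. We show that no two rich vertices are adjacent. Call an independent set of a tree \emph{valid} if its removal leaves maximum degree at most one. It suffices to find a valid set $S$ in $T$ with $|S|\le(1-c)k$, since two adjacent rich vertices would then form an $S$-closed set.

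Consider the valid sets in the subtree rooted at $x$. Let $\alpha(x)$ be the least size of one that contains $x$, let $\beta(x)$ be the least size of one that avoids $x$, and let $\pi(x)$ be the least size of one that avoids $x$ and contains all its children. Put $f(x)=\alpha(x)-\pi(x)$. Let $g(x)$ be the maximum of $0$ and the values of $f$ at the children of $x$. With sums taken over the children $y$ of $x$, we have
\[
\alpha(x)=1+\sum\beta(y),\qquad\pi(x)=\sum\alpha(y),\qquad\beta(x)=\pi(x)-g(x).
\]
Consequently
\begin{equation}\label{rec}
f(x)=1-\sum\bigl(f(y)+g(y)\bigr),
\end{equation}
and expanding the recurrences from the root gives
\[
\beta(r)=|A|-\sum_{y\in B}g(y),\qquad\alpha(r)=|B|-\sum_{x\in A}g(x).
\]
Let $A_1\subseteq A$ and $B_1\subseteq B$ be the sets on which the integer $g$ is positive. If $|B_1|\ge ck+1$, then $\beta(r)\le(1-c)k$ and we are done. Assume therefore that $|B_1|<ck+1$.

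A vertex of $A$ with a leaf child is in $A_1$, because $f=1$ at that child. A vertex $x\in A$ with no neighbor in $B_1$ is also in $A_1$. Indeed, $g$ vanishes at its parent, so $f(x)\le0$, and then (\ref{rec}) gives a child $y$ with $f(y)\ge1$.

Let $A_2$ consist of $A_1$ and the parents of the vertices of $B_1$. A non-leaf in $A\setminus A_2$ has no leaf child, so it has a grandchild. The parent of this grandchild is not in $B_1$, so the grandchild lies in $A_2$. Therefore $k+1-\lambda\le2|A_2|\le2|A_1|+2|B_1|$, and
\[
\alpha(r)\le|B|-|A_1|\le(1-\varepsilon)k+L/2+ck+1\le(1-c)k.
\]
\end{proof}

Let $\Omega_u$ be the set of vertices of $X_u$ that are not rich, and put
\[
E_u=\sum_{v\in N_J(u)}\bigl(\sigma(uv)-k\bigr).
\]

\begin{lemma}\label{row}
There is $\theta\in(0,1)$, depending only on $\varepsilon$, such that
\[
E_u\le(1-\theta)\sum_{v\in\Omega_u}\bigl(k-h(u,v)\bigr).
\]
\end{lemma}

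\begin{proof}
Write $\Omega=\Omega_u$, $X=X_u[\Omega]$ and $h(v)=h(u,v)$. For $v\in\Omega$ let $\varphi(v)=d_X(v)+h(v)-k$. Lemma \ref{point} gives $\varphi(v)\le\min\{d_X(v),h(v)\}$. By Lemma \ref{rich}(i), at most $L|\Omega|$ edges of $X_u$ join $\Omega$ to rich vertices. Hence (\ref{sym}) and Lemma \ref{rich}(ii) give
\[
E_u\le2L|\Omega|+\sum_{v\in\Omega}\varphi(v).
\]

Let $\gamma=c/(2C)$, and let $P$ be the set of $v\in\Omega$ with $\varphi(v)>0$ and $h(v)\ge(1/2-\gamma)k$. Each $v\in P$ has $d_X(v)>k-h(v)>ck$, so $|P|\le|\Omega|/2$ by Lemma \ref{dense}. The same lemma, with $\gamma/(4C)$ in place of $\gamma$, shows that the vertices of $P$ with $h(v)\ge k/2$ contribute at most $\gamma k|\Omega|/4$ to the sum. The other vertices of $P$ satisfy $\varphi(v)\le h(v)\le k-h(v)$.

If $v\in\Omega\setminus P$, then $\varphi(v)\le0$ or $\varphi(v)\le h(v)<(1/2-\gamma)k$. In both cases $\varphi(v)\le k-h(v)-2\gamma k$. Altogether, for large $k$,
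\[
E_u\le\sum_{v\in\Omega}\bigl(k-h(v)\bigr)+\Bigl(2L+\frac{\gamma k}{4}-\gamma k\Bigr)|\Omega|\le\Bigl(1-\frac\gamma2\Bigr)\sum_{v\in\Omega}\bigl(k-h(v)\bigr).
\]
\end{proof}

\section{Proofs of Theorems \ref{main} and \ref{all}}

\begin{proof}[Proof of Theorem \ref{all}]
Following \cite{MM}, take disjoint copies of $K_{k,k}$ covering $n/2+O(1)$ vertices, and join them to an independent set on the remaining vertices. This graph has $kn^2/8-O(1)$ triangles. Each component of each neighborhood is bipartite with a side of size $k$, so it does not contain $T$.

By Lemma \ref{point}, every edge of $J$ in a reduced pair has $\sigma(uv)\le2k$. Since $e(J)\le n^2/4$, inequality (\ref{goal}) holds with $q=2k$, and Lemma \ref{transfer} gives the upper bound.

Suppose that $\lambda\ge k/2$, and let $h(u,v)\ge h(v,u)$. If $h(v,u)>\lambda$, then $h(u,v)+\lambda>k$, contrary to Lemma \ref{point}. So $h(v,u)\le\lambda$, and that lemma gives $\sigma(uv)\le k$. Thus (\ref{goal}) holds with $q=k$.

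Finally, suppose that all vertices of $A$ have degree greater than $2k$. Take the join of two $k$-regular graphs of order $n/2-O(1)$, and add isolated vertices if needed. This graph has at least $kn^2/4-O(n)$ triangles. Each of its neighborhoods induces a graph with only $k$ vertices of degree greater than $2k$, so it has no $\widehat T$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Theorem \ref{all} gives the lower bound and settles the case $\lambda\ge k/2$, so we may assume (\ref{standing}). By Lemma \ref{transfer}, it remains to prove (\ref{goal}) with $q=k$ for a reduced pair $(J,H)$. Write $\sigma_0=\sigma(J,H)$. We may assume that
\begin{equation}\label{large}
\sigma_0>(k-1)n^2/4.
\end{equation}
In this proof $\varepsilon$ is fixed, and \emph{the $o$-notation refers to $k\to\infty$}, uniformly in $n$, $T$ and the pair. We write $x_+=\max\{x,0\}$.

First we show that $J$ is nearly complete bipartite. For $uv\in E(J)$ let $\mu(uv)=\min\{h(u,v),h(v,u)\}$. Fix $0<\gamma\le\varepsilon/200$. If $\sigma(uv)\ge(1-2\gamma)k$ and $h(u,v)\ge h(v,u)$, then $v$ lies in the set $P$ of Lemma \ref{dense} for $X=X_u$, and its degree in $X_u$ is $\mu(uv)$. Summing over $u$, we obtain for large $k$
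\begin{equation}\label{mu1}
\sum_{\sigma(uv)\ge(1-2\gamma)k}\mu(uv)\le C\gamma kn^2.
\end{equation}
We have $\sigma(uv)-k\le\mu(uv)$, and $\gamma$ is arbitrary, so $\sum(\sigma(uv)-k)_+=o(kn^2)$. Together with (\ref{large}) and $e(J)\le n^2/4$, this gives
\[
e(J)=n^2/4-o(n^2),\qquad\sum_{uv\in E(J)}\bigl(k-\sigma(uv)\bigr)_+=o(kn^2).
\]
For each fixed $\gamma$, therefore, the sum in (\ref{mu1}) omits only $o(n^2)$ edges. It follows that
\begin{equation}\label{mu2}
\sum_{uv\in E(J)}\mu(uv)=o(kn^2).
\end{equation}

Let $(V_1,V_2)$ be a maximum cut of $J$. Call a pair in $V_1\times V_2$ \emph{missing} if it is not an edge of $J$, and let $m$ be the number of missing pairs. Lemma \ref{cut} gives $|V_i|=n/2+o(n)$ and $m=o(n^2)$.

A vertex with $d$ neighbors in its own part has at least $d$ in the other. As $J$ is triangle-free, $d^2\le m$. Also, each edge inside a part has an end that is nonadjacent to at least half of the other part, and there are at most $10m/n$ such vertices. So at most $10m^{3/2}/n=o(1)m$ edges of $J$ lie inside the parts. Delete them, and keep the notation $J$, $h$, $\sigma$ and $\mu$ for the new pair. It is still reduced and still satisfies (\ref{mu2}). Each deletion lowers $\sigma(J,H)$ by at most $4k$, so
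\begin{equation}\label{loss}
\sigma_0\le\sigma(J,H)+o(1)km.
\end{equation}

Next we relate the variation of $h$ to the missing pairs. For $u\in V_i$ put
\[
\bar h(u)=\frac{1}{|V_{3-i}|}\sum_{w\in N_J(u)}h(u,w).
\]
We claim that, for $i=1,2$,
\begin{equation}\label{credit}
\sum_{u\in V_i}\ \sum_{v\in N_J(u)}\bigl(\bar h(u)-h(u,v)\bigr)_+\le km.
\end{equation}
Count the quadruples $(u,v,w,u')$ such that $u\in V_i$, the pairs $uv$, $uw$ and $u'w$ are edges of $J$, $uu'\in E(H)$, and $u'v$ is missing. For a given edge $uv$ there are at least $|V_{3-i}|\,(\bar h(u)-h(u,v))$ of them. For a given missing pair $u'v$ with $u'\in V_i$, there are at most $|V_{3-i}|$ choices of $w$, and then at most $h(u',w)\le k$ choices of $u$. This proves (\ref{credit}).

From (\ref{mu2}), (\ref{credit}) and $0\le\bar h\le k$ we get
\[
\frac1k\sum_{u\in V_1}\bar h(u)\sum_{v\in V_2}\bar h(v)\le\sum_{u\in V_1}\sum_{v\in V_2}\min\{\bar h(u),\bar h(v)\}\le3km+o(kn^2)=o(kn^2).
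\]
By symmetry we may assume that $\sum_{v\in V_2}\bar h(v)=o(kn)$. Then (\ref{large}) and (\ref{loss}) give
\[
\sum_{u\in V_1}\ \sum_{v\in N_J(u)}h(u,v)\ge(1-o(1))\,k|V_1||V_2|.
\]
Hence $v$ is a rich vertex of $X_u$ for all but $o(n^2)$ pairs $(u,v)\in V_1\times V_2$.

Let $Z$ be the set of $v\in V_2$ for which this fails for at least $|V_1|/(L+2)$ vertices $u$. Then $|Z|=o(n)$. Any $L+1$ vertices of $V_2\setminus Z$ are all rich in some $X_u$. So, by Lemma \ref{rich}(i), the graph $H[V_2\setminus Z]$ has maximum degree less than $L$. Consequently there is a positive $\xi=o(1)$ such that, for every $u\in V_1$,
\[
2e(X_u)\le Ln+2k|Z|\le\xi^2kn.
\]
By (\ref{sym}), this implies
\begin{equation}\label{Eu}
E_u\le\xi^2kn-\sum_{v\in N_J(u)}\bigl(k-h(u,v)\bigr).
\end{equation}

Let $m_u$ be the number of missing pairs containing $u$, and let $U$ be the set of $u\in V_1$ with $E_u>0$ and $m_u\le\xi n$. If $u\in V_1\setminus U$, then (\ref{Eu}) shows that $E_u\le\xi km_u$. If $u\in U$, it shows that $\bar h(u)\ge(1-o(1))k$. Since $k-h(u,v)>ck$ on $\Omega_u$, we then have
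\[
k-h(u,v)\le(1+o(1))\bigl(\bar h(u)-h(u,v)\bigr)\qquad\text{for all }v\in\Omega_u.
\]
Lemma \ref{row} and (\ref{credit}) now yield
\[
\sum_{u\in V_1}E_u\le\xi km+(1-\theta)(1+o(1))km=(1-\theta+o(1))km.
\]
Finally, $\sigma(J,H)=k(|V_1||V_2|-m)+\sum_{u\in V_1}E_u$. By (\ref{loss}), for large $k$,
\[
\sigma_0\le k|V_1||V_2|-(\theta-o(1))km\le(k-1)|V_1||V_2|+\bigl(|V_1||V_2|-m\bigr).
\]
Here $|V_1||V_2|\le n^2/4$, and $|V_1||V_2|-m$ is at most the number of edges of the original graph $J$. Thus (\ref{goal}) holds with $q=k$, and the theorem follows.
\end{proof}

\end{document}
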